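\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gr}{\operatorname{gr}}

\title{Polynomial Ramsey numbers for hypergraph stars and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The star $S_n$ is the $3$-uniform hypergraph on $n+1$ vertices formed by all triples through one vertex. We determine the $3$-uniform hypergraphs $H$ for which the Ramsey number $r(H,S_n)$ is polynomial in $n$. They are the subgraphs of those built by repeatedly duplicating a vertex and adding a single edge through the two copies. We also prove the corresponding characterization for the off-diagonal grid Ramsey number $\gr(H,K_n)$. He, Mahabaduge, Pothapragada, Rooney and Seabold showed that this duplication procedure gives polynomial growth, and conjectured that the square is the only obstruction to polynomial growth. We show that their procedure already accounts for every polynomial case, and that there are obstructions of arbitrarily large girth.
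\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs, or \emph{$3$-graphs}, $H_1$ and $H_2$, the Ramsey number $r(H_1,H_2)$ is the least $N$ such that every red/blue coloring of the triples of an $N$-element set contains a red $H_1$ or a blue $H_2$. The Ramsey number of a fixed graph against a growing clique is always polynomial. This fails for $3$-graphs, and it is a basic problem to decide when polynomial growth survives. Erd\H{o}s and Hajnal \cite{EH} showed that $r(H,K_n^{(3)})$ is polynomial when $H$ lies in an iterated blow-up of an edge. The converse was conjectured by Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu \cite{poly} and was recently proved by Gishboliner, Hajebi and Li \cite{GHL}.

We study the same problem for the \emph{star} $S_n$, which has $n+1$ vertices and consists of the $\binom n2$ triples through one of them. Since $S_n\subseteq K_{n+1}^{(3)}$, lower bounds against stars are stronger than lower bounds against cliques, and the two problems have different answers. For instance, let $K_4^-$ be the $3$-graph with four vertices and three edges. Fox and He \cite{FH} proved that $r(K_4^-,K_n^{(3)})=2^{\Theta(n\log n)}$, while $r(K_4^-,S_n)$ is at most quadratic. On the other hand, Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{stars} showed that
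\[
2^{c\log^2n}\le r(K_4^{(3)},S_n)\le 2^{c'n^{2/3}\log n}.
\]

Their proof goes through a problem on grids. A \emph{grid graph} has a set $X$ of columns, a set $Y$ of rows, and edges joining points of $X\times Y$ in a common row or column. A copy of it must send columns to columns and rows to rows. The number $\gr(H,K_n)$ is the least $N$ such that every red/blue coloring of the edges of $K_N\square K_N$ contains a red copy of $H$ or a blue $K_n$. We identify a horizontal edge $(x,y)(x',y)$ with the triple $\{x,x',y\}$ and a vertical edge $(x,y)(x,y')$ with $\{x,y,y'\}$. A grid graph is then a $3$-graph with two specified \emph{sides} $X$ and $Y$, both of which meet every edge. The \emph{square} $K_2\square K_2$ corresponds to $K_4^{(3)}$, and it was shown in \cite{stars} to satisfy the same two bounds.

He, Mahabaduge, Pothapragada, Rooney and Seabold \cite{grid} took up the problem of deciding which $H$ have $\gr(H,K_n)$ polynomial. Their main tool is an operation called bridging. Given distinct vertices $u$ and $w$ of a $3$-graph, \emph{bridging $u$ at $w$} means adding a new vertex $u'$, an edge $\{u',a,b\}$ for each edge $\{u,a,b\}$, and the single further edge $\{u,u',w\}$. In a grid graph, $u$ and $w$ must be on opposite sides and $u'$ joins the side of $u$. We call a $3$-graph \emph{bridgeable} if it is a subgraph of one obtained from two isolated vertices by a sequence of bridgings. Bridgeable grid graphs are defined in the same way, starting from one column and one row.

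It was shown in \cite{grid} that $\gr(H,K_n)$ is polynomial for bridgeable $H$, and it was deduced that $r(C,S_n)$ is polynomial for every tight cycle $C$ of length at least five. The authors also proved, assuming the multicolor Erd\H{o}s--Hajnal conjecture, that every square-free grid graph with two rows has polynomial growth. They conjectured that $\gr(H,K_n)$ is polynomial if and only if $H$ is square-free. Hajebi \cite{Haj} has since disproved the multicolor Erd\H{o}s--Hajnal conjecture for three or more colors, which removes part of the evidence for this.

We solve both classification problems. In each case, bridging is the only source of polynomial growth.

\begin{thm}\label{thm:star}
Let $H$ be a $3$-graph. If $H$ is bridgeable, then $r(H,S_n)\le n^{O_H(1)}$. Otherwise, $r(H,S_n)\ge n^{\omega(1)}$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{thm:grid}
Let $H$ be a grid graph. If $H$ is bridgeable, then $\gr(H,K_n)\le n^{O_H(1)}$. Otherwise, $\gr(H,K_n)\ge n^{\omega(1)}$ as $n\to\infty$.
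\end{thm}

The new content of both theorems is the lower bound. As a consequence, the square-free conjecture fails already for a grid graph with two rows and four columns, the N--Z stool, whose growth rate was left open in \cite{grid}. There are also grid graphs and $3$-graphs of arbitrarily large girth with superpolynomial growth.

Our coloring examines each edge at a bounded number of very different scales, and a small configuration is analyzed by locating one scale at which all its edges are under control. This technique comes from the work of Conlon, Fox, Lee and Sudakov \cite{CFLS} on generalized Ramsey numbers. As in the constructions for the square in \cite{CFLSgrid,stars}, an edge depends on only a small amount of information about its vertices. To coordinate many such edges at once, we use digraphs of large girth in which every small set is dominated \cite{AHL}.

The coloring is defined in Section~\ref{sec:construction}, where we also reduce the lower bounds to two statements about it. Section~\ref{sec:outline} explains the ideas behind their proofs. Section~\ref{sec:properties} contains the lemmas we need, and Section~\ref{sec:proof} completes the argument. The consequences mentioned above are derived in Section~\ref{sec:remarks}.

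\medskip
\noindent\textbf{Notation.} Logarithms are to base $2$. A map $f$ \emph{determines} a map $g$ on the same domain if $f(x)=f(y)$ implies $g(x)=g(y)$. A \emph{fiber} of $f$ is a nonempty set of the form $f^{-1}(z)$. We may assume that $3$-graphs have at least two vertices and that both sides of a grid graph are nonempty.

\section{The coloring construction}\label{sec:construction}

Fix an integer $h\ge2$, which will bound the number of edges of $H$. Put
\[
\eta=\tfrac1{10}(6h+6)^{-h}
\]
and fix $0<\delta\le\eta$. It is important that $\eta$ does not depend on $\delta$. A \emph{constant} is a quantity depending only on $h$ and $\delta$. We work in $V=\F_2^D$, where $D$ is a sufficiently large multiple of a constant $D_0$ specified below. For each $w\in V$ we will define a graph $G_w$ on $V$, which supplies the red triples with center $w$.

\subsection{Two ingredients}

Let $F$ be a finite field. For $d\in F$, write
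\[
\ell(d)=(0,1,d,d^2,\dots,d^{h-1})\in F^{h+1}.
\]
By the Vandermonde determinant, the vectors $\ell(d)$ for any $h$ distinct values of $d$ are linearly independent. We call the first coordinate of a vector in $F^{h+1}$ its \emph{head} and the other $h$ coordinates its \emph{tail}. Every $\ell(d)$ has head zero.

The second ingredient is a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite[Theorem 4.4]{AHL}, which rests on a result of Haight \cite{Hai} in additive number theory. A vertex of a digraph \emph{dominates} a set $B$ if it sends an arc to every element of $B$.

\begin{thm}[\cite{AHL}]\label{thm:digraph}
For all positive integers $h$ and $b$, there is a finite loopless digraph which has no directed cycle of length at most $h$ and in which every set of at most $b$ vertices is dominated.
\end{thm}

Such a digraph has more than $b$ vertices, since its whole vertex set cannot be dominated. We write $N^+[\gamma]$ for the set consisting of $\gamma$ and its out-neighbors.

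\subsection{A forest of probes}

We construct rooted trees $T_h,T_{h-1},\dots,T_1$ in this order, building each one level by level. Their nodes have depths $0,\dots,h-1$. The nodes are treated one at a time, and the words \emph{before} and \emph{after} refer to this order.

When a node $\pi$ is reached, it already has an \emph{input}, which is an $\F_2$-linear map $\iota_\pi$ from $V$ onto a space of some dimension $D_\pi$. The input of a root is the identity. In all cases $D_\pi/D$ is a positive rational constant. Choose an even constant $b_\pi$ and put
\[
m_\pi=D_\pi/b_\pi,\qquad s_\pi=m_\pi/(h+1),\qquad F_\pi=\F_{2^{s_\pi}}.
\]
We take $b_\pi$ so large that $m_\pi\le\delta D/2$ if $\pi$ is the very first node, and $m_\pi\le\eta s_{\pi^-}/2$ if $\pi^-$ is the node immediately before $\pi$. Let $\Gamma_\pi$ be a digraph given by Theorem~\ref{thm:digraph} for $h$ and $b_\pi$.

Identify the image of $\iota_\pi$, as an $\F_2$-space, with the polynomials of degree less than $b_\pi$ over $\F_{2^{m_\pi}}$. Assign distinct points of this field to the vertices of $\Gamma_\pi$, and identify the field with $F_\pi^{h+1}$ as an $\F_2$-space. Evaluating $\iota_\pi(x)$ at the point assigned to $\gamma$ gives an $\F_2$-linear surjection
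\[
v_{\pi,\gamma}:V\to F_\pi^{h+1},
\]
which we call a \emph{probe} at $\pi$. The head of a probe $v$ is denoted by $v^0$ and its tail by $v^+$. If $\pi$ has depth less than $h-1$, we give it one child $\pi\gamma$ for each vertex $\gamma$ of $\Gamma_\pi$, with input
\[
\iota_{\pi\gamma}=v^0_{\pi,\gamma}.
\]
Thus $D_{\pi\gamma}=s_\pi$.

Each level of each tree is finite, so the process stops after a constant number of nodes. Choose $D_0$ so that all the $s_\pi$ are integers whenever $D_0$ divides $D$. Polynomial interpolation and summing geometric series give the following two properties.
\begin{itemize}
\item[(P1)] The input $\iota_\pi$ determines every probe at $\pi$, and any $b_\pi$ probes at $\pi$ together determine $\iota_\pi$.
\item[(P2)] The sum of $m_{\pi'}$ over all nodes $\pi'$ is at most $\delta D$. Its sum over the nodes after $\pi$ is at most $\eta s_\pi$.
\end{itemize}

\subsection{Definition of the coloring}

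A \emph{plan} consists of a set of \emph{visited} nodes and a \emph{label} $\gamma(\pi)\in V(\Gamma_\pi)$ for each visited node $\pi$, subject to the following rule. Every root is visited, and a child $\pi\gamma'$ is visited if and only if
\[
\pi\text{ is visited}\quad\text{and}\quad\gamma'\notin N^+[\gamma(\pi)].
\]
The plan \emph{uses} the probe $v_{\pi,\gamma(\pi)}$ at each visited node $\pi$. The number of plans is a constant, which we denote by $M$.

Suppose that a plan $P$ visits $\pi$, and let $w\in V$. The \emph{record} of $(P,w)$ at $\pi$ consists of $P$ together with the values at $w$ of all the probes that $P$ uses after $\pi$. By (P2), there are at most $M2^{\eta s_\pi}\le2^{s_\pi}$ possible records at $\pi$. Fix an injection from these records to $F_\pi$, and let $d_\pi(P,w)$ be the image of the record of $(P,w)$.

We join $x$ and $y$ in $G_w$ if there is a plan $P$ such that, at every node $\pi$ it visits, the probe $v$ it uses satisfies
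\begin{itemize}
\item[(E1)] $v(x)-v(y)$ is a nonzero $F_\pi$-multiple of $\ell(d_\pi(P,w))$;
\item[(E2)] $v^0(x)\ne v^0(w)$.
\end{itemize}
Condition (E1) gives $v^0(x)=v^0(y)$, so the definition is symmetric in $x$ and $y$. The two conditions also force $w$, $x$ and $y$ to be distinct. We say that the triple $\{w,x,y\}$ is \emph{allowed}, with \emph{center} $w$, \emph{ends} $x$ and $y$, and plan $P$.

The lower bounds follow from the next two theorems.

\begin{thm}\label{thm:local}
Every $3$-graph formed by at most $h$ allowed triples is bridgeable. Suppose in addition that its vertices are divided into two sides, with the center of each edge on one side and both its ends on the other. Then it is bridgeable as a grid graph.
\end{thm}

\begin{thm}\label{thm:dense}
For every $w\in V$, every set $U\subseteq V$ with $|U|\ge2^{(1-\eta)D}$ contains an edge of $G_w$.
\end{thm}

\subsection{Passing to a random subset}

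Theorem~\ref{thm:dense} saves only a fixed power of $|V|$. However, the graphs $G_w$ have few maximal independent sets. A random subset of $V$ therefore does much better, as in the method of Alon and R\"odl \cite{AR}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:star} and~\ref{thm:grid}]
Suppose that $H$ is not bridgeable, and let $h\ge2$ be at least its number of edges.

For $A\subseteq V$, let $\overline A$ be the set of all $x\in V$ such that, for every plan $P$, some point of $A$ agrees with $x$ on all the probes used by $P$. Then $A\subseteq\overline A$. Whether (E1) and (E2) hold for given $P$ and $w$ depends only on the values of these probes at $x$ and $y$. Hence, if $A$ is independent in $G_w$, so is $\overline A$, and Theorem~\ref{thm:dense} gives $|\overline A|<2^{(1-\eta)D}$.

By (P2), the probes of one plan take at most $2^{\delta D}$ joint values. The set $\overline A$ is determined by which of these values occur on $A$ for each plan. So there is a family $\mathcal C$ of at most $2^{M2^{\delta D}}$ sets, each of size less than $2^{(1-\eta)D}$, such that every independent set of every $G_w$ lies in a member of $\mathcal C$.

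Put $N=\lfloor2^{\eta D/2}\rfloor$ and $n_0=\lceil2^{2\delta D}\rceil$, and let $S$ be a uniformly random subset of $V$ of size $2N$. The probability that $S$ has at least $n_0$ points in some member of $\mathcal C$ is at most
\[
|\mathcal C|\big(2N\cdot2^{-\eta D}\big)^{n_0}\le2^{M2^{\delta D}-n_0}<1.
\]
Fix a set $S$ for which this does not happen. No $G_w$ has an independent set of size $n_0$ inside $S$.

For stars, color a triple of $S$ red if it is allowed and blue otherwise. There is no blue $S_{n_0}$, and Theorem~\ref{thm:local} shows that there is no red $H$. For grids, divide $S$ into sides $X$ and $Y$ of size $N$. Color $(x,y)(x',y)$ red if $xx'\in G_y$, color $(x,y)(x,y')$ red if $yy'\in G_x$, and color all other edges blue. There is no blue $K_{n_0}$ and, by the second part of Theorem~\ref{thm:local}, no red $H$.

Given a large $n$, take the largest multiple $D$ of $D_0$ for which $n_0\le n$. Then $N\ge n^{\eta/(5\delta)}$. Since $\eta$ depends only on $h$ and $\delta$ can be arbitrarily small, both lower bounds follow.
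\end{proof}

\section{Outline of proof}\label{sec:outline}

To show that a configuration of allowed triples is bridgeable, we start with its vertices in one class and split classes in two until only singletons remain. A split corresponds to a bridging if all the edges whose ends it pulls apart have their centers in a single other class.

Suppose first that all the edges use the same probe $v$. The differences $v(x)-v(y)$ lie on lines indexed by records, and lines with different records are independent. A suitable linear functional therefore pulls apart only the ends of edges with one particular record. The centers of these edges agree on every smaller probe used by their common plan. If all previous splits were made with such smaller probes, then these centers are still in one class, as required. This is why we have $h$ trees on widely separated scales and work through them from the smallest to the largest.

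We cannot ask all edges to use the same probe, since a large set can be constant on any one probe. A plan must be free to avoid a bounded number of bad probes at each node, and the domination property of $\Gamma_\pi$ provides a label that does so. Different edges may then carry different labels. Here we use the girth of $\Gamma_\pi$: among at most $h$ labels there is one, $\gamma$, which is not an out-neighbor of any other. The edges with label $\gamma$ have ends that agree on the input of the child $\pi\gamma$, so no probe at or below that child pulls them apart. All the remaining edges visit $\pi\gamma$. We may therefore continue at $\pi\gamma$ with fewer edges, until the edges that remain share a probe.

For Theorem~\ref{thm:dense}, we show that a large set has a plan in which each probe is close to uniformly distributed, even given all the earlier ones. Since the probes shrink rapidly, the conditions (E1) and (E2) can then be met one at a time by the pigeonhole principle.

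\section{Properties of the coloring}\label{sec:properties}

\subsection{Splitting partitions}

We first restate bridgeability. The \emph{initial partition} of a $3$-graph has one part, and that of a grid graph consists of its two sides. An edge is \emph{separated} by a partition if its vertices lie in three different parts. A \emph{split} replaces one part $C$ by two nonempty subsets. An edge which becomes separated in a split has one vertex in each of these subsets and its third vertex outside $C$. The split is \emph{admissible} if these third vertices all lie in the same part. In particular, a split which separates no new edge is admissible.

\begin{lem}\label{lem:split}
A $3$-graph or grid graph $H$ is bridgeable if and only if the partition into singletons can be reached from the initial partition by admissible splits.
\end{lem}

\begin{proof}
For a partition $\cP$, let $H/\cP$ be the $3$-graph on the parts whose edges are the images of the separated edges of $H$. It has no edges when $\cP$ has two parts. Suppose that $\cP$ has at least two parts and that $\cP'$ comes from an admissible split of $C$. Let $W$ be the part containing the third vertices of the newly separated edges. In the grid case, $W$ is on the side opposite to $C$. If there are no such edges, let $W$ be any part other than $C$, again on the opposite side in the grid case. Then $H/\cP'$ is contained in the result of bridging $C$ at $W$ in $H/\cP$. Induction proves the `if' direction.

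Conversely, let $H_0,\dots,H_k$ be a sequence of bridgings starting from two isolated vertices, with $H\subseteq H_k$. Sending each new vertex to the vertex it duplicates gives every vertex of $H_k$ an ancestor in each $H_i$. If the vertices of an edge of $H_k$ have distinct ancestors in $H_i$, then these ancestors form an edge of $H_i$. Partition $V(H)$ according to ancestors in $H_i$, and call this partition $\cP_i$. Then $\cP_0$ is the initial partition or a split of it into two parts, and $\cP_{i+1}$ is equal to $\cP_i$ or is a split of it. This split is admissible, because only one edge of $H_{i+1}$ contains both the new vertex and the vertex it duplicates.
\end{proof}

\subsection{Finding a common probe}

\begin{lem}\label{lem:common}
Let $P_1,\dots,P_k$ be plans, where $1\le k\le h$, and let $T$ be one of the trees. There is a probe $v$ at a node of $T$ with the following properties. At least one of the plans uses $v$. Each of the plans which does not use $v$ uses a probe in $T$ whose head determines $v$.
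\end{lem}

\begin{proof}
We walk down $T$. At a node $\pi$ of depth $j$, we maintain a nonempty set $J\subseteq[k]$ with $|J|\le h-j$ such that
\begin{itemize}
\item $P_i$ visits $\pi$ for each $i\in J$;
\item for each $i\notin J$, the plan $P_i$ uses a probe in $T$ whose head determines $\iota_\pi$.
\end{itemize}
At the root we take $J=[k]$.

The plans indexed by $J$ have at most $h$ labels at $\pi$, so these labels induce an acyclic subdigraph of $\Gamma_\pi$. Choose one of them, $\gamma$, which receives no arc from the others. If all these plans have label $\gamma$, then $v=v_{\pi,\gamma}$ is as required, by (P1).

Otherwise $|J|\ge2$, so $j\le h-2$ and the child $\pi\gamma$ exists. A plan with a label $\gamma'\ne\gamma$ visits this child, since $\gamma\notin N^+[\gamma']$. A plan with label $\gamma$ uses a probe whose head is $\iota_{\pi\gamma}$. Also, $\iota_\pi$ determines $\iota_{\pi\gamma}$. We may therefore move to $\pi\gamma$ and delete from $J$ the indices with label $\gamma$. The set $J$ shrinks but stays nonempty, so the walk eventually stops with the required probe.
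\end{proof}

\subsection{Finding a good plan}

Fix $U\subseteq V$ with $|U|\ge2^{(1-\eta)D}$. For maps $f$ and $g$ on $V$ and a point $x\in U$, define
\[
I_x(f\mid g)=\log\frac{|\{y\in U:g(y)=g(x)\}|}{|\{y\in U:g(y)=g(x),\ f(y)=f(x)\}|}.
\]
We omit $g$ when it is constant. This quantity is nonnegative and satisfies the chain rule
\[
I_x(f,f'\mid g)=I_x(f\mid g)+I_x(f'\mid f,g).
\]

Consider the identity map together with all probes, heads and tails. A \emph{list} is a subset of this collection, viewed as a single map on $V$. Its dimension is the sum of the $\F_2$-dimensions of the images of its members. We call $x\in U$ \emph{typical} if
\begin{align}
I_x(f\mid g)&\le\dim f+\log D,\label{eq:dim}\\
I_x(f_1,\dots,f_k\mid g)&\le I_x(f_1\mid g)+\dots+I_x(f_k\mid g)+\log D\label{eq:sub}
\end{align}
for all lists $f,g$ and all distinct lists $f_1,\dots,f_k$.

\begin{lem}\label{lem:typical}
At least half of the points of $U$ are typical.
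\end{lem}

\begin{proof}
Give a fiber of $g$ in $U$ the uniform distribution. If \eqref{eq:dim} fails at $x$, then the value $f(x)$ has probability less than $2^{-\dim f}/D$. Such values have total probability at most $1/D$. If \eqref{eq:sub} fails at $x$, then the probability of $(f_1(x),\dots,f_k(x))$ is less than $1/D$ times the product of the probabilities of its entries. These products sum to $1$ over all tuples of values, so this too has probability at most $1/D$. There are only a constant number of inequalities, and $D$ is large.
\end{proof}

The next lemma is a pointwise form of the familiar extraction of a block source from a source of high entropy (see, for example, \cite{NZ}).

\begin{lem}\label{lem:plan}
For every typical $x$ there is a plan with the following property. If it uses the probe $v$ at the node $\pi$, and $g$ is the list of probes it uses before $\pi$, then
\begin{equation}\label{eq:good}
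I_x(v\mid g)\ge\big(h+\tfrac34\big)s_\pi.
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha_j=3\eta(6h+6)^j$, so that $\eta\le\alpha_j$ and $(h+1)\alpha_j\le1/20$ for $0\le j\le h-1$. We go through the nodes in order and choose a label at each visited node. Whether a node is visited has been decided by the time we reach it. We will ensure that, on reaching a visited node $\pi$ of depth $j$, the list $g$ of probes chosen so far satisfies
\begin{equation}\label{eq:input}
I_x(\iota_\pi\mid g)\ge(1-\alpha_j)D_\pi.
\end{equation}
At a root this holds whatever the earlier choices were, since (P2) and \eqref{eq:dim} give
\[
I_x(\iota_\pi\mid g)=\log|U|-I_x(g)\ge(1-\eta-\delta)D-\log D\ge(1-3\eta)D.
\]

Now suppose that \eqref{eq:input} holds at $\pi$. Drop the subscript $\pi$ and write $\alpha=\alpha_j$. Call a pair $\{\gamma,\gamma'\}$ of distinct vertices of $\Gamma$ \emph{bad} if
\[
I_x(v_\gamma,v_{\gamma'}\mid g)<2(1-2\alpha)m.
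\]
If there were $b/2$ disjoint bad pairs, then (P1) and \eqref{eq:sub} would give
\[
I_x(\iota\mid g)\le(1-2\alpha)bm+\log D<(1-\alpha)bm,
\]
contrary to \eqref{eq:input}. Hence the union $B$ of a maximal family of disjoint bad pairs has fewer than $b$ elements, and it meets every bad pair. Choose as our label a vertex $\gamma$ which dominates $B$. Then $\gamma\notin B$, so
\begin{equation}\label{eq:pair}
I_x(v_\gamma,v_{\gamma'}\mid g)\ge2(1-2\alpha)m\qquad\text{for all }\gamma'\notin B\cup\{\gamma\}.
\end{equation}
There is at least one such $\gamma'$, since $\Gamma$ has more than $b$ vertices. The chain rule and \eqref{eq:dim} now give
\[
I_x(v_\gamma\mid g)\ge(1-4\alpha)m-\log D\ge(h+1)s-s/5-\log D,
\]
which implies \eqref{eq:good}.

It remains to check \eqref{eq:input} when we later reach a visited child $\pi\gamma'$. Since $\gamma'\notin N^+[\gamma]$, inequality \eqref{eq:pair} applies. Let $g'$ be the list of probes chosen after $\pi$ and before this child. By (P2), we have $\dim g'\le\eta s$. Using the chain rule and then \eqref{eq:dim} twice, we obtain
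\begin{align*}
2(1-2\alpha)m&\le I_x(v_\gamma,g',v_{\gamma'}\mid g)\\
&=I_x(v_\gamma,g'\mid g)+I_x(v^0_{\gamma'}\mid g,v_\gamma,g')+I_x(v^+_{\gamma'}\mid g,v_\gamma,g',v^0_{\gamma'})\\
&\le m+\eta s+I_x(v^0_{\gamma'}\mid g,v_\gamma,g')+hs+2\log D.
\end{align*}
As $m=(h+1)s$, it follows that
\[
I_x(v^0_{\gamma'}\mid g,v_\gamma,g')\ge\big(1-4(h+1)\alpha-\eta\big)s-2\log D\ge(1-\alpha_{j+1})s.
\]
The child has input $v^0_{\gamma'}$, of dimension $s$, so this is \eqref{eq:input}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Small configurations are bridgeable}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $H$ be the given $3$-graph or grid graph. For each edge $e$, fix its center $w_e$, its ends $x_e,y_e$ and its plan $P_e$. Starting from the initial partition, we make admissible splits in at most $h$ rounds. Round $t$ uses a probe $v_t$ from $T_t$. An edge is \emph{alive} if its two ends lie in the same part. We maintain the following conditions at the start of round $t$.
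\begin{itemize}
\item[(a)] Every edge is alive or separated, and at most $h-t+1$ edges are alive.
\item[(b)] Two vertices in the same initial part which agree on $v_1,\dots,v_{t-1}$ are in the same part.
\item[(c)] If $e$ is alive and $j<t$, then $P_e$ uses a probe in $T_j$ which determines $v_j$.
\end{itemize}
These hold for $t=1$. Once no edge is alive, all edges are separated and any further split is admissible. Lemma~\ref{lem:split} then completes the proof.

Suppose that some edge is alive at the start of round $t$. Apply Lemma~\ref{lem:common} to $T_t$ and the plans of the alive edges, obtaining a probe $v=v_t$ at a node $\pi$. Call an alive edge $f$ \emph{active} if $P_f$ uses $v$, and in that case put $d_f=d_\pi(P_f,w_f)$. By (E1), if $f$ is active then $v(x_f)-v(y_f)$ is a nonzero multiple of $\ell(d_f)$. If $f$ is alive but not active, then $v$ is determined by the head of a probe used by $P_f$, so $v(x_f)=v(y_f)$. In both cases $v^0(x_f)=v^0(y_f)$.

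Choose an active edge $e$, let $C$ be the part containing its ends, and put
\[
C_1=\{z\in C:v^0(z)=v^0(x_e)\}.
\]
If $C_1\ne C$, first split $C$ into $C_1$ and $C\setminus C_1$. All alive edges stay alive, so this split is admissible.

There are at most $h$ active edges. Hence there is an $F_\pi$-linear functional $\varphi$ on $F_\pi^{h+1}$ with $\varphi(\ell(d_e))=1$ and with $\varphi(\ell(d_f))=0$ for every active $f$ such that $d_f\ne d_e$. Split $C_1$ according to whether $\varphi(v(z))=\varphi(v(x_e))$. This pulls apart the ends of $e$.

Let $f$ be any alive edge whose ends are pulled apart by this second split. Then $f$ is active, its ends lie in $C_1$, and $d_f=d_e$. Condition (E2) gives $w_f\notin C_1$, so $f$ becomes separated. Moreover, $(P_f,w_f)$ and $(P_e,w_e)$ have the same record at $\pi$. Thus $P_f=P_e$, and $w_f$ and $w_e$ agree on every probe which this plan uses after $\pi$. All nodes of $T_1,\dots,T_{t-1}$ come after $\pi$, so by (c) the two centers agree on $v_1,\dots,v_{t-1}$. They also lie in the same initial part, because in the grid case both are on the side opposite to $C$. By (b), they were in the same part at the start of the round. Neither is in $C_1$, so they are still in the same part after the first split.

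An edge which stays alive is not separated, so we have shown that the second split is admissible and that (a) is preserved. Both splits were made according to the value of $v_t$, which preserves (b). Condition (c) for $j=t$ comes from Lemma~\ref{lem:common}.
\end{proof}

\subsection{Large sets contain edges}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put $c=1/(2M)$. By Lemmas~\ref{lem:typical} and~\ref{lem:plan}, there are a plan $P$ and a set $U'\subseteq U$ with $|U'|\ge c|U|$ such that $P$ satisfies \eqref{eq:good} for every $x\in U'$. Let $f_1,\dots,f_k$ be the probes used by $P$, in order. The number $k$ is bounded by a constant. The theorem is the case $i=0$ of the following claim.

\begin{claim}
Let $0\le i\le k$, and let $A$ be a fiber of $(f_1,\dots,f_i)$ in $U$ with $|A\cap U'|\ge2^{-i}c|A|$. Then there are $x,y\in A$ which satisfy \textup{(E1)} and \textup{(E2)} for each of $f_{i+1},\dots,f_k$.
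\end{claim}

We use downward induction on $i$. For $i=k$, take $x=y$ to be any point of $A$. Assume the claim for $i$, and let $A$ satisfy its hypothesis for $i-1$. Let $\pi$ be the node of $f_i$ and write $s=s_\pi$.

For $z\in F_\pi^{h+1}$, put $A_z=\{x\in A:f_i(x)=z\}$. Call $z$ \emph{useful} if $A_z$ is nonempty and $|A_z\cap U'|\ge2^{-i}c|A_z|$. The sets $A_z$ with $z$ useful contain at least $2^{-i}c|A|$ points in total. Each of them meets $U'$, so by \eqref{eq:good} each has size at most $2^{-(h+3/4)s}|A|$. There are therefore at least $2^{-i}c\,2^{(h+3/4)s}$ useful values.

For each useful $z$, the induction hypothesis gives a pair $x_z,y_z\in A_z$. By (P2), there are at most $2^{2\eta s}$ possibilities for the values of $f_{i+1},\dots,f_k$ on this ordered pair. So these values are the same for all $z$ in some set $Z$ with
\[
|Z|\ge2^{-i}c\,2^{(h+3/4-2\eta)s}>2\cdot2^{hs}.
\]
At most $2^{hs}$ elements of $Z$ have head $f_i^0(w)$, and we discard them. The line spanned by $\ell(d_\pi(P,w))$ has $2^{hs}$ cosets in $F_\pi^{h+1}$, so two of the remaining elements $z\ne z'$ lie in the same coset. The pair $x=x_z$, $y=y_{z'}$ satisfies (E1) and (E2) for $f_i$. It also satisfies them for each later probe, since that probe takes the same value at $y_{z'}$ as at $y_z$.
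\end{proof}

\subsection{The upper bounds}

For completeness, we give the supersaturation argument of \cite{grid} in a form which covers both theorems. Take a coloring of the triples of $[N]$ with no blue $S_n$, or of $K_N\square K_N$ with no blue $K_n$. Let $\tau(H)$ be the probability that a uniformly random map on $V(H)$ sends every edge to a red triple. In the grid case, the map is required to respect the sides. If $H'$ is obtained from $H$ by bridging $u$ at $w$, we claim that
\begin{equation}\label{eq:super}
\tau(H')\ge\frac{\tau(H)^2}{n}-\frac1N.
\end{equation}
Fix the images of all vertices of $H$ other than $u$, and let $A$ be the set of images of $u$ for which all edges of $H$ become red. Join two points of $A$ if they form a red triple with the image of $w$. This graph has no independent set of size $n+1$, so by Tur\'an's theorem it has at least $|A|^2/n-|A|$ ordered adjacent pairs. Each such pair is a valid choice for the images of $u$ and $u'$. Averaging and using convexity gives \eqref{eq:super}.

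By induction, a $3$-graph obtained by $i$ bridgings has $\tau\ge(2n)^{1-2^i}$ whenever $N\ge(2n)^{2^i-1}$. A random map on its $i+2$ vertices fails to be injective with probability at most $\binom{i+2}{2}/N$. Hence there is a red copy once $N\ge(i+2)^2(2n)^{2^i-1}$. This completes the proofs of Theorems~\ref{thm:star} and~\ref{thm:grid}.

\section{Concluding remarks}\label{sec:remarks}

\subsection{Grid graphs with two rows}

For two rows, the criterion takes a simple form.

\begin{cor}\label{cor:two}
Let $H$ be a grid graph with two rows. Then $\gr(H,K_n)$ is superpolynomial if and only if there is a set $S$ of at least two columns, each containing a vertical edge, on which both rows induce connected graphs.
\end{cor}

\begin{proof}
We use Theorem~\ref{thm:grid} and Lemma~\ref{lem:split}. Suppose that $S$ exists, and delete all other columns. The split of the two rows separates every vertical edge, so it is admissible only as the first split. The next split divides $S$ and separates an edge in each row, so it is not admissible. Hence $H$ is not bridgeable.

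Suppose that there is no such $S$. First split off, one at a time, the columns with no vertical edge, and then split the two rows. All these splits are admissible. From then on, every part with at least two columns is disconnected in one of the rows. It can therefore be split so that only edges of the other row become separated.
\end{proof}

The N--Z stool has four columns, all four vertical edges, and complementary three-edge paths in its two rows. It is square-free, but Corollary~\ref{cor:two} shows that its grid Ramsey number is superpolynomial. Together with the conditional theorem of \cite{grid}, this also implies that the multicolor Erd\H{o}s--Hajnal conjecture is false, a fact due to Hajebi \cite{Haj}.

\subsection{Obstructions of large girth}

Take a graph of girth greater than $g$ and average degree at least four. A minimal set of $k\ge2$ vertices spanning at least $2k-2$ edges carries two edge-disjoint spanning trees, by the forest decomposition theorem of Nash-Williams \cite{NW}. Place one tree in each of two rows and add all the vertical edges. Contracting the vertical edges turns a cycle of this grid graph into a closed trail of the original graph, so its girth is greater than $g$. By Corollary~\ref{cor:two}, its grid Ramsey number is superpolynomial.

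For $3$-graphs we can count. By the proof of Lemma~\ref{lem:split}, a bridgeable $3$-graph on $[k]$ lies in a $3$-graph on $[k]$ built by $k-2$ bridgings, and there are at most $k^{3k}$ of these. None of them contains $K_4^{(3)}$, since for $K_4^{(3)}$ the last split is never admissible. So each omits at least a quarter of all triples. Now choose each triple independently with probability $p=k^{-2+1/(2g)}$. By the Chernoff bound, with high probability at least $pk^3/100$ chosen triples lie outside each of these $3$-graphs. The expected number of Berge cycles of length at most $g$ is $O_g(\sqrt k)$. Deleting an edge from each such cycle leaves, for large $k$, a non-bridgeable $3$-graph $H$ of girth greater than $g$. By Theorem~\ref{thm:star}, $r(H,S_n)$ is superpolynomial.

\subsection{The size of the gap}

The digraphs of Theorem~\ref{thm:digraph} are large and we use them repeatedly, so the exponent $\omega(1)$ in our lower bounds grows very slowly. For the square and for $K_4^{(3)}$, the bound $2^{c\log^2n}$ of \cite{stars} is much stronger. It would be interesting to have a bound of this shape in general.

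\begin{ques}
Does every non-bridgeable $3$-graph $H$ satisfy $r(H,S_n)\ge2^{(\log n)^{1+c}}$ for some $c=c(H)>0$ and all large $n$?
\end{ques}

\end{document}
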